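\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gv}{\mathrm{gv}}
\newcommand{\PSL}{\mathrm{PSL}(2,\Z)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{Every central extension of the Ptolemy-Thompson group by $\Z$\\
arises in quantized Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
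We construct irreducible representations of the quantum universal Teichm\"uller
space on which the Thompson group $T$ acts projectively. Their classes are
$-c/24$ times the Euler class, with $c=1+6(b+b^{-1})^2$, plus an arbitrary
multiple of the discrete Godbillon-Vey class. These exhaust $H^2(T;U(1))$, and
generic parameters give the universal central extension of $T$. The
Godbillon-Vey term vanishes whenever $\PSL$ has an invariant vector.
\end{abstract}

\section{Introduction and statements}

Chekhov and Fock (\cite{CF}) and Kashaev (\cite{K1}) quantized Teichm\"uller
space by turning its coordinates into generators of a Heisenberg algebra, and
flips into conjugations by Faddeev's quantum dilogarithm $\Phi_b$. For the Farey
triangulation the role of the mapping class group is played by the Thompson
group $T$. By a theorem of Ghys and Sergiescu (\cite{GS}), $H^2(T;\Z)$ has a
basis formed by the Euler class $\chi$ and the discrete Godbillon-Vey class
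$\gv$.

Funar and Sergiescu (\cite{FS}) proved that when the quantum flips are
normalized so that only the pentagon relation acquires a scalar, they generate
an extension of $T$ of class $12\chi$. Kim (\cite{Kim1}) found $6\chi$ for
Kashaev's quantization, and surfaces of finite type were treated in
\cite{FK,Xu}. Kim also showed (\cite{Kim2}) that the scalars are all equal to $1$
in the Fock-Goncharov representation \cite{FG} used in \cite{FS}. He pointed out
in the introduction of \cite{Kim1} that a nontrivial class therefore requires
another representation, and he constructed irreducible ones for surfaces of
finite type (\cite{Kim3}). For $T$ we know of no earlier irreducible
representation of the Chekhov-Fock algebra with a projective action of the group.
The classes found in \cite{FS,Kim1} are multiples of $\chi$.

Let $\A$ be the algebra of quantum shear coordinates of the Farey triangulation.
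Throughout, the parameter $b$ is either positive or of modulus one with positive
real part. The Planck constant of \cite{FS} is $b^2$, and we put
\[ c=1+6(b+b^{-1})^2 .\]
For each $b$ the group $T$ acts on $\A$ by quantum flips. We call a
representation $\pi$ of $\A$ \emph{dilogarithmic} if it is irreducible and this
action is unitarily implemented. The implementing operators are then unique up
to phases, so they define a class $\omega_b(\pi)\in H^2(T;\R/\Z)$ which involves
no normalization. Since $\A$ has infinitely many generators, the Stone-von
Neumann theorem provides neither the existence nor the uniqueness of such a
$\pi$. Our main result is the following.

\begin{theorem}\label{main}
For every $b$ and every $\vartheta\in\R/\Z$ there is a dilogarithmic
representation $\pi$ with
\[ \omega_b(\pi)=-\frac{c}{24}\,\chi+\vartheta\,\gv .\]
For $\vartheta=0$ one can take a Fock representation whose vacuum line is fixed
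by $\PSL$.
\end{theorem}

Two features of the theorem of Funar and Sergiescu persist for arbitrary
representations. The dependence on $b$ is always governed by $12\chi$, and a
vacuum forces the class to be a multiple of $\chi$.

\begin{theorem}\label{constraints}
Let $\pi$ be any dilogarithmic representation.
\begin{enumerate}
\item It is dilogarithmic for all values of $b$. The class $\omega_b(\pi)$ is
the sum of a class independent of $b$ and of the image of $12\chi$ under
$\Z\to U(1)\cong\R/\Z$, $1\mapsto\Phi_b(0)^{-1}$.
\item If the operator implementing $x\mapsto x+1$ has an eigenvector, then
$\omega_b(\pi)$ is a multiple of $\chi$.
\end{enumerate}
\end{theorem}

Together these statements determine the extensions which the theory produces.

\begin{corollary}\label{all}
\begin{enumerate}
\item As $b$ and $\pi$ vary, $\omega_b(\pi)$ takes every value in
$H^2(T;\R/\Z)$. The values taken by representations with a $\PSL$-invariant line
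are exactly the multiples of $\chi$.
\item If $1,c,\vartheta$ are rationally independent, the universal central
extension of $T$ acts faithfully in the representation of Theorem \ref{main}.
\item Every central extension of $T$ by $\Z$ acts faithfully in some
dilogarithmic representation. If its Euler coefficient is nonzero, any $b$ with
$c$ irrational will do.
\end{enumerate}
\end{corollary}

In particular the extension of class $12\chi$ is realized in an irreducible
representation, with pentagon constant $e^{-2\pi ic/288}$. For a \emph{fixed} $b$
we do not decide whether Euler coefficients other than $-c/24$ occur.

Our approach has two parts. First we tensor Kashaev's representation, of class
$-\frac{c-1}{24}\chi$, with a chiral boson on the circle, of class
$-\frac1{24}\chi$. A symplectic reduction then makes the shear coordinates act
irreducibly without changing the class. It is suggested by the splitting of
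Kashaev's variables into shear and homological ones on finite surfaces
(\cite{K1,Te}). The number $c$ is the central charge of Liouville theory, as one
expects from Verlinde's conjecture (\cite{V}).

Second, we produce the class $\gv$ by attaching two chains of oscillators to each
rational point. These chains are modelled on the pending lines of Greenberg and
Sergiescu (\cite{GrS}). We entangle them so that their shifts commute only up to
a phase. This borrows the mechanism by which a cluster state (\cite{BR}) carries
a projective symmetry at its edge (see \cite{CGW}).

Section 2 fixes the definitions and recalls Kashaev's representation. Sections 3
and 4 carry out the two parts of the proof of Theorem \ref{main}. The last section
proves the other statements and discusses the remaining question.

\section{The Ptolemy-Thompson group and the quantum Teichm\"uller space}

\subsection{The group $T$ and its cohomology}

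Write $\e(t)=e^{2\pi it}$, $S^1=\R\cup\{\infty\}$ and
$D=\mathbb Q\cup\{\infty\}$. The group $T$ consists of the piecewise $\PSL$
homeomorphisms of $S^1$ with breakpoints in $D$. The two germs at a breakpoint
differ by a parabolic element, so these maps are $C^1$ with Lipschitz derivative.
Minkowski's function conjugates $T$ to the dyadic piecewise affine group of
$\R/\Z$, and $D$ to the set of dyadic points. We denote by $g'_\pm(p)$ the
one-sided slopes in this dyadic model.

The functions
\[ \lambda(g,p)=\log_2g'_+(p),\qquad \nu(g,p)=\log_2g'_+(p)-\log_2g'_-(p)\]
are $1$-cocycles, in the sense that $u(gh,p)=u(g,hp)+u(h,p)$. Moreover
$\nu(g,\cdot)$ has finite support. Given two such cocycles, one of them finitely
supported, set
\[ (u\cup v)(g,h)=\sum_{p\in D}u(g,hp)\,v(h,p).\]
This is a $2$-cocycle, and $u\cup v+v\cup u$ is a coboundary. So is $u\cup v$
itself if $u$ is finitely supported and $v(g,p)=f(gp)-f(p)$ for some function $f$.

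The group $T$ is simple, $H_2(T)=\Z^2$, and $\chi,\gv$ form a basis of
$H^2(T;\Z)$. The class $2\gv$ is represented by $\nu\cup\lambda-\lambda\cup\nu$
(\cite{GS}, see also \cite{FS}, where $\gv$ is called $\alpha$). Hence
\begin{equation}\label{gv}
\gv=[\nu\cup\lambda].
\end{equation}
The class of a projective representation with $U(g)U(h)=\e(\omega(g,h))U(gh)$ is
$[\omega]\in H^2(T;\R/\Z)$. It equals $a\chi$ exactly when $U$ lifts to the
preimage $\widetilde T$ of $T$ in $\mathrm{Homeo}^+(\R)$, with the central
translation $z$ acting by $\e(a)$.

Let $\beta\in\PSL$ rotate a Farey triangle by one step in the positive direction.
Let $\alpha\in T$ do the same to the quadrilateral formed by this triangle and a
neighbor. Then $\beta\alpha$ has order $5$ and rotates a pentagon by three steps.
So there are lifts with $\tilde\alpha^4=\tilde\beta^3=z$ and
$(\tilde\beta\tilde\alpha)^5=z^3$.

We call $(g,h)$ an \emph{adjacent pair} if $g$ is supported in $[0,+\infty]$, $h$
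is supported in $[-\infty,-1]$, and they coincide with $x\mapsto x+1$ near
$+\infty$ and $-\infty$ respectively.

\begin{lemma}\label{read}
Let $\omega$ be a real or $\R/\Z$-valued cocycle of class $a\chi+\vartheta\,\gv$.
\begin{enumerate}
\item For every adjacent pair, $\omega(g,h)-\omega(h,g)=\vartheta$.
\item Suppose that $\vartheta=0$ and that $\omega$ comes from a projective
representation with $U(\alpha)^4=z_4$, $U(\beta)^3=z_3$ and
$(U(\beta)U(\alpha))^5=z_5$. Then $\e(a)=z_5^{12}z_4^{-15}z_3^{-20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An adjacent pair has commuting lifts to $\widetilde T$, so $\chi$ does not
contribute. In (\ref{gv}) only the point $\infty$ contributes, and we get
$(\nu\cup\lambda)(g,h)=1$ and $(\nu\cup\lambda)(h,g)=0$. The expression in (2),
which is taken from \cite{FS}, does not change when $U(\alpha)$ and $U(\beta)$
are rescaled. On $\tilde\alpha,\tilde\beta$ it equals $z^{36-15-20}=z$.
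\end{proof}

\subsection{Dilogarithmic representations}

Let $(V,\sigma)$ be a real symplectic space of countable dimension. A
finite-dimensional nondegenerate subspace $W$ determines a type I factor $\A(W)$.
It is generated by self-adjoint operators $v\in W$ which satisfy
$[v,w]=\frac{i}{2\pi}\sigma(v,w)$ in integrated form. Let $\A(V)$ be the union of
these factors. Its representations act on separable Hilbert spaces and are
required to be normal on each $\A(W)$. They correspond to the integrable
representations of the Heisenberg algebra of $V$.

A \emph{tessellation} is an ideal triangulation with vertex set $D$ which differs
from the Farey triangulation $\tau_0$ in finitely many edges. If $e,f$ are sides
of a common triangle, put $\varepsilon_{ef}=1$ when $e$ immediately follows $f$
in the positive cyclic order, and $\varepsilon_{ef}=-1$ when $f$ immediately
follows $e$. Otherwise $\varepsilon_{ef}=0$. The space $V_\tau$ has the basis
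$(x_e)_{e\in\tau}$, with $\sigma(x_e,x_f)=\varepsilon_{ef}$. It is symplectic,
since the diagonals of a polygon with an odd number of sides span a nondegenerate
subspace. We write $V=V_{\tau_0}$ and $\A=\A(V)$.

Faddeev's function
\[ \Phi_b(y)=\exp\int_{\R+i0}\frac{e^{-2iyw}}{4\sinh(bw)\sinh(w/b)}\frac{dw}{w}\]
has modulus one on $\R$, and $\Phi_b(0)=\e\big((b^2+b^{-2})/48\big)$. Suppose that
$\tau'$ comes from $\tau$ by the flip $e\to e'$. Define a symplectic map
$L:V_{\tau'}\to V_\tau$ by
\begin{equation}\label{L}
Lx_{e'}=-x_e,\qquad Lx_f=x_f+\max(\varepsilon_{fe},0)\,x_e .
\end{equation}
The quantum flip is $\Ad\Phi_b(x_e)^{-1}\circ L:\A(V_{\tau'})\to\A(V_\tau)$. A
composition of quantum flips depends only on its endpoints (\cite{CF,FG}; this
also follows from (\ref{kash}) below). Denote it by $\mu_{\tau\tau'}$. Then
\[ \rho_g=\mu_{\tau_0,g\tau_0}\circ g_*\]
is an action of $T$ on $\A$, where $g_*x_e=x_{ge}$. Choosing a sequence of flips
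for each $g$, we may write
\begin{equation}\label{split}
\rho_g=\Ad(w_g)\circ M_g .
\end{equation}
Here $w_g\in\A$ is a product of unitaries $\Phi_b(v)^{-1}$ with $v\in V$, and
$M_g$ is a symplectic automorphism of $V$ which does not depend on $b$.

\begin{definition}
An irreducible representation $\pi$ of $\A$ is \emph{dilogarithmic} if there are
unitaries $U(g)$ with $\Ad U(g)\circ\pi=\pi\circ\rho_g$ for all $g\in T$. The
class of the projective representation $U$ is denoted $\omega_b(\pi)$.
\end{definition}

\subsection{Kashaev's representation}

To a triangle $t$ attach the plane $K_t$ spanned by vectors $a_{t,e}$, one for
each side, with $\sum_ea_{t,e}=0$ and $\sigma(a_{t,e},a_{t,f})=\varepsilon_{ef}$.
Embed $V_\tau$ in $K_\tau=\bigoplus_tK_t$ by $x_e=a_{t,e}+a_{t',e}$, where $t,t'$
are the triangles containing $e$. The map $L$ extends to a symplectic map
$K_{\tau'}\to K_\tau$. On the vectors attached to the four sides of the flipped
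quadrilateral it is $a_f\mapsto a_f+\max(\varepsilon_{fe},0)x_e$, and on the
other triangles it is the identity.

Each $K_t$ has a unique compatible complex structure invariant under rotation of
the triangle. This makes $K_\tau$ a pre-Hilbert space. The Fock space $\cH_\tau$
of its completion is the tensor product of the Fock spaces of the triangles,
taken along their vacua. An element $g\in T$ induces a canonical unitary
$g_*:\cH_\tau\to\cH_{g\tau}$.

For a flip put $\bT_{\tau\tau'}=\Phi_b(x_e)^{-1}\Lambda:\cH_{\tau'}\to\cH_\tau$,
where $\Lambda$ implements $L$ and involves only the two flipped triangles.
Kashaev (\cite{K1,K2}) showed that $\Lambda$ can be normalized, in the same way
for all quadrilaterals, so that
\begin{equation}\label{kash}
\bT_{\tau\tau'}\bT_{\tau'\tau}=\zeta,\qquad
\bT_{j,j+3}\bT_{j+3,j+1}=\bT_{j,j+2}\bT_{j+2,j+4}\bT_{j+4,j+1},
\end{equation}
where $\zeta^6=\e(-\frac{c-1}{24})$. In the second relation the vertices of a
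pentagon are numbered by $\Z/5\Z$ in the positive order, and the index $j$ stands
for the triangulation whose diagonals meet at $j$.

For the reader comparing conventions, in \cite{K2} the sides of a triangle carry
$-q,p,q-p$, with $[p,q]=1/2\pi i$, and
\[ \bT=e^{2\pi ip_1q_2}\Phi_b(q_1+p_2-q_2)^{-1}
=\Phi_b(q_1-p_1+p_2)^{-1}e^{2\pi ip_1q_2},\qquad
\zeta=e^{-\pi i(b+b^{-1})^2/12}.\]
We have rescaled Kashaev's rotation operator of order three so that it fixes the
vacuum. This multiplies $\zeta$ by a cube root of unity and leaves $\zeta^6$
unchanged. The direction of the pentagon in (\ref{kash}) is that of Faddeev's
identity
$\Phi_b(q)^{-1}\Phi_b(p)^{-1}=\Phi_b(p)^{-1}\Phi_b(p+q)^{-1}\Phi_b(q)^{-1}$,
applied to $q=x_{(j,j+2)}$ and $p=x_{(j,j+3)}$.

Let $U_K(g)$ be $g_*$ followed by the flips leading from $g\tau_0$ to $\tau_0$.
This is a projective representation on $\cH_{\tau_0}$ which implements $\rho$.
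The next statement is Kim's theorem (\cite{Kim1}). We repeat the computation
because its sign will matter.

\begin{proposition}\label{kim}
The class of $U_K$ is $-\frac{c-1}{24}\chi$.
\end{proposition}

\begin{proof}
The two elements of an adjacent pair act on different tensor factors, so the
coefficient of $\gv$ vanishes. Take $U_K(\beta)=\beta_*$ and
$U_K(\alpha)=\bT_{\tau_0,\alpha\tau_0}\alpha_*$. Then $z_3=1$. Also
$U_K(\alpha)^2=\zeta(\alpha^2)_*$, so $z_4=\zeta^2$. Finally
\[ z_5=\bT_{j,j+3}\bT_{j+3,j+1}\bT_{j+1,j+4}\bT_{j+4,j+2}\bT_{j+2,j}=\zeta^3\]
by (\ref{kash}). Lemma \ref{read} gives $\e(a)=\zeta^6$.
\end{proof}

\section{An irreducible representation and its class}

For a complex Hilbert space $\h$ we denote its Fock space by $\F(\h)$, its
symplectic form by $\sigma$, and the field operators by $\phi(v)$. Thus
$[\phi(v),\phi(w)]=\frac i{2\pi}\sigma(v,w)$. Call a bounded symplectic
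automorphism $M$ of $\h$ \emph{nuclear} if $M^tM-1$ is of trace class. Nuclear
maps form a group, and they are unitarily implemented on $\F(\h)$ by Shale's
theorem (\cite{Sh}).

\subsection{The chiral boson}

Let $\fb=H^{1/2}(S^1;\R)/\R$, with $\sigma(u,v)=\oint u\,dv$ and the complex
structure given by the Hilbert transform. The group $T$ acts by
$u\mapsto u\circ g^{-1}$. In this subsection we use the angle coordinate on the
circle.

\begin{proposition}\label{boson}
The group $T$ acts on $\fb$ by nuclear maps. The resulting projective
representation $U_B$ on $\F(\fb)$ has class $-\frac1{24}\chi$.
\end{proposition}

\begin{proof}
\emph{Nuclearity.} Up to a constant factor, $\|u\circ g^{-1}\|^2-\|u\|^2$ equals
$\iint k(x,y)\,du(x)\,du(y)$, where
\[ k(x,y)=\log\left|\frac{e^{ig(x)}-e^{ig(y)}}{e^{ix}-e^{iy}}\right| .\]
Since $g$ is $C^1$ and piecewise smooth, $e^{ig}\in H^{9/4}$. The divided
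difference of $e^{inx}$ is a sum of $|n|$ characters of the torus, with
frequencies of size comparable to $|n|$. Hence the quotient above lies in
$H^{7/4}(S^1\times S^1)$. It is continuous and nowhere zero, so $k\in H^{7/4}$
too. In the Fourier basis of $\fb$ our quadratic form has entries
$|m|^{1/2}\hat k_{mn}|n|^{1/2}$, up to constants and signs. This matrix is the
product of $\mathrm{diag}(|m|^{-3/4})$ and a Hilbert-Schmidt matrix, so it is of
trace class.

\emph{The multiplier.} The Bott cocycle is
\[ \mathrm B(\gamma,\eta)=\int_0^{2\pi}\log(\gamma\eta)'\;d\log\eta' .\]
Smooth diffeomorphisms are implemented on $\F(\fb)$ by the positive energy
representation of central charge $1$ and lowest weight $0$ (\cite{Seg,GW}). On
the universal cover of the diffeomorphism group the phases can be chosen so that
\begin{equation}\label{bott}
U(\gamma)U(\eta)=e^{-i\mathrm B(\gamma,\eta)/48\pi}\,U(\gamma\eta),
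\end{equation}
and a vector field $f$ has generator
$\mathsf T(f)=\sum_n\hat f_nL_n-\hat f_0/24$. These are the operators of
\cite{FH} multiplied by
$\exp\big(-\frac i{48\pi}\int_0^{2\pi}(\gamma(x)-x)\,dx\big)$. The translation by
$2\pi$ acts by $\e(-1/24)$.

We claim that (\ref{bott}) extends to the group $\mathcal D$ of diffeomorphisms of
Sobolev class $H^2$, which contains $T$ (compare \cite{CDIT,DIT} for higher
regularity). This is a topological group in which smooth maps are dense
(\cite{IKT}), and $\mathrm B$ is continuous on it. For a vector $\xi$ of finite
energy we have $\|\mathsf T(f)\xi\|\le C_\xi\|f\|_{H^{3/2}}$. Indeed, for
homogeneous $\xi$ the vectors $L_n\xi$ are orthogonal and of norm $O(|n|^{3/2})$.

Let $\gamma$ be smooth and $H^2$-close to the identity. Put
$\gamma_t=\mathrm{id}+t(\gamma-\mathrm{id})$ and
$f_t=\dot\gamma_t\circ\gamma_t^{-1}$. Differentiating (\ref{bott}) gives
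\[ \frac{d}{dt}U(\gamma_t)^*\xi=-iU(\gamma_t)^*\Big(\mathsf T(f_t)
+\frac1{48\pi}\int f_t'\circ\gamma_t\;d\log\gamma_t'\Big)\xi .\]
Therefore $\|U(\gamma)^*\xi-\xi\|\le C'_\xi\|\gamma-\mathrm{id}\|_{H^2}$. The
unitary representation of the central extension defined by (\ref{bott}) is thus
continuous for the $H^2$ topology, and it extends by density. By continuity, the
extension still implements $u\mapsto u\circ\gamma^{-1}$.

\emph{The Bott class of $T$.} It remains to show that
$[\mathrm B]=0$ in $H^2(T;\R)$. For then $U$ can be rescaled to a representation
of $\widetilde T$ in which $z$ acts by $\e(-1/24)$. (For smooth actions of $T$
this kind of vanishing goes back to \cite{GS}.)

On an adjacent pair $\mathrm B$ vanishes in either order, so $[\mathrm B]=a\chi$
by Lemma \ref{read}. Choose a double covering $P:S^1\to S^1$ which is piecewise in
$\PSL$ and invariant under $x\mapsto-1/x$. For instance, send the arcs $[0,1]$
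and $[1,\infty]$ onto the two halves of the circle. As $x\mapsto -1/x$ is the
half-turn, $P$ is the angle doubling map followed by some $\psi\in\mathcal D$.

The lifts of elements of $T$ through $P$ form a subgroup $Z\subset T$, with a
surjection $r:Z\to T$ whose kernel has order two. The integral formula gives
\[ \mathrm B(g,h)=2\,\mathrm B\big(\psi^{-1}r(g)\psi,\ \psi^{-1}r(h)\psi\big),
\qquad g,h\in Z .\]
Conjugation by $\psi$ acts trivially on $H^2(\mathcal D;\R)$. Hence
$[\mathrm B]|_Z=2r^*[\mathrm B]$. On the other hand $r^*\chi=2\chi|_Z$, and this
real class is nonzero because $r$ has finite kernel. It follows that $a=4a$, so
$a=0$.
\end{proof}

\subsection{Symplectic reduction preserves the class}

Let $N\subset\h$ be a closed real isotropic subspace, and let
$\h_0=(N+iN)^\perp$. The symplectic complement of $N$ is
$N^\sigma=N\oplus\h_0$. For $v\in N^\sigma$ we write $v_0$ for its component in
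$\h_0$. Let $\mathcal G$ be the group of unitaries of $\F(\h)$ which implement
nuclear maps preserving $N$.

\begin{lemma}\label{reduction}
There is a homomorphism $\Gamma\mapsto\Gamma_0$ from $\mathcal G$ to the unitary
group of $\F(\h_0)$ with the following properties. It is the identity on scalars.
If $\Gamma$ implements $M$, then $\Gamma_0$ implements the map $M_0$ induced on
$N^\sigma/N=\h_0$. Finally $(e^{it\phi(v)^2})_0=e^{it\phi(v_0)^2}$ for
$v\in N^\sigma$.
\end{lemma}

\begin{proof}
In the real orthogonal decomposition $\h=N\oplus\h_0\oplus iN$, both $M$ and
$M^{-1}$ are block upper triangular. Since $M^t-M^{-1}$ is of trace class, so are
the off-diagonal blocks of $M$. The diagonal part $\Delta$ of $M$ is therefore a
nuclear symplectic map.

Write $\F(\h)=L^2(X;\F(\h_0))$, where $X$ is the Gaussian space with coordinates
$\phi(n)$, $n\in N$. By the Feldman-H\'ajek theorem, $M|_N$ defines a nonsingular
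transformation of $X$. Its weighted composition operator $\kappa(M)$ depends
multiplicatively on $M$. The map $\Delta$ is implemented by
$\kappa(M)\otimes\Gamma_0$, for any $\Gamma_0$ implementing $M_0$.

Let $\mathcal R$ be the set of multiplication operators
\[ \exp\Big(i\sum_j\phi(n_j)\phi(y_j)\Big),\qquad n_j\in N,\quad
y_j\in N^\sigma,\quad \sum_j\|n_j\|\,\|y_j\|<\infty .\]
At almost every point of $X$ the sum is a real number plus a field operator on
$\F(\h_0)$. By the Weyl relations $\mathcal R$ is a group, and it is normalized
by the operators $\kappa(M)\otimes\Gamma_0$. Its only scalar element is $1$,
because a nonzero quadratic form of trace class in Gaussian variables has no
atoms.

Some element of $\mathcal R$ implements the unipotent map $M\Delta^{-1}$. Indeed,
the terms with $y_j\in\h_0$ produce any trace class block $\h_0\to N$. This block
determines the others up to a symmetric trace class block $iN\to N$, which is
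produced by the terms with $y_j\in N$.

Consequently each $\Gamma\in\mathcal G$ is uniquely of the form
$R\,(\kappa(M)\otimes\Gamma_0)$ with $R\in\mathcal R$, and
$\Gamma\mapsto\Gamma_0$ is a homomorphism. For the last property, write $v=n+v_0$
and expand $(\phi(n)+\phi(v_0))^2$.
\end{proof}

\subsection{Computing the class}

Let $\overline K$ be the completion of $K_{\tau_0}$, and put
$\h=\overline K\oplus\fb$. Let $\mathcal E$ be the space of functions
$f:D\to\R$, modulo constants, such that
$\sum_{pq\in\tau_0}(f(p)-f(q))^2<\infty$. To $f\in\mathcal E$ we associate
$k_f\in\overline K$. Its component on a triangle with positively ordered vertices
$1,2,3$ is $f_1a_{23}+f_2a_{31}+f_3a_{12}$. Then
\begin{equation}\label{kf}
\sigma(k_f,a_{12})=f_1-f_2 .
\end{equation}
A vector of $\overline K$ is $\sigma$-orthogonal to $V$ exactly when its pairings
with the $a_{t,e}$ define a closed $1$-cochain on $\tau_0$. Hence the symplectic
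complement of $V$ in $\overline K$ is $\{k_f: f\in\mathcal E\}$.

\begin{lemma}\label{trace}
There is a bounded $T$-equivariant map $\partial:\mathcal E\to\fb$ with dense
range such that $\sigma(k_f,k_{f'})=-2\sigma(\partial f,\partial f')$.
\end{lemma}

\begin{proof}
On an ideal triangle fix a smooth partition of unity, indexed by the vertices and
compatible with the symmetries. We require the function of each vertex to be $1$
near that vertex and $0$ on the opposite side. Using it in every Farey triangle,
we interpolate $f$ by a continuous function $\tilde f$ on the hyperbolic disk.
The Dirichlet integral of $\tilde f$ is at most $C\|f\|^2$. Let
$\partial f\in H^{1/2}$ be its boundary trace.

Stokes' formula, applied to the disk and to each triangle, gives
\[ \sigma(\partial f,\partial f')=\int d\tilde f\wedge d\tilde f'
=\frac12\sum_t\sum_{\rm cyclic}(f_1f'_2-f_2f'_1)=-\frac12\sigma(k_f,k_{f'}).\]
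An element of $T$ acts through $\PSL$ on each of the half-planes complementary to
some polygon. Traces are local, so $\partial$ is equivariant.

Finally let $u$ be smooth on $S^1$. The squares of the angular lengths of the
Farey intervals are summable, so $f=u|_D$ belongs to $\mathcal E$. The function
$\tilde f$ extends continuously by $u$, so $\partial f=u$. Hence the range is
dense.
\end{proof}

\begin{proposition}\label{base}
There is a Fock representation $\pi$ of $\A$, independent of $b$, which is
dilogarithmic with $\omega_b(\pi)=-\frac c{24}\chi$. Its vacuum line is fixed by
$\PSL$.
\end{proposition}

\begin{proof}
By Lemma \ref{trace}, the subspace
\[ N=\{(k_f,\sqrt2\,\partial f): f\in\mathcal E\}\subset\h\]
is closed and isotropic, and $V\subset N^\sigma$. Define $\pi$ on $\F(\h_0)$ by
$v\mapsto\phi(v_0)$.

A vector which is $\sigma$-orthogonal to $V+N$ has the form $(k_f,u)$, with
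$\sigma(u-\sqrt2\,\partial f,\partial f')=0$ for all $f'$. Since $\partial$ has
dense range, this vector lies in $N$. So $V+N$ is dense in $N^\sigma$, the
vectors $v_0$ are dense in $\h_0$, and $\pi$ is irreducible.

Let $\varpi$ be the representation $v\mapsto\phi(v)$ of $\A$ on $\F(\h)$. By
Propositions \ref{kim} and \ref{boson}, $U_K\otimes U_B$ has a cocycle $\omega$
of class $-\frac c{24}\chi$. As in (\ref{split}), we have
\[ U_K(g)\otimes U_B(g)=\varpi(w_g)\,\Gamma_g ,\]
where $\Gamma_g$ implements an extension of $M_g$ to $\h$. This extension is
nuclear. On $\overline K$ it is a finite rank perturbation of a unitary, and on
$\fb$ Proposition \ref{boson} applies.

It also preserves $N$. Indeed, a flip $L$ changes the vectors $a_f$ only by
multiples of $x_e$. By (\ref{kf}) it therefore sends the vector $k_f$ of $\tau'$
to that of $\tau$. Thus $k_f$ is mapped to $k_{f\circ g^{-1}}$, and $\partial$ is
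equivariant. Hence $\Gamma_g\in\mathcal G$, and
\[ U(g)=\pi(w_g)\,(\Gamma_g)_0\]
implements $\rho_g$ in the representation $\pi$.

To find the cocycle of $U$, put $u=w_{gh}^{-1}\,w_g\,M_g(w_h)$. This unitary lies
in $\A(W)$ for some finite-dimensional nondegenerate $W\subset V$. The cocycle
relation for $U_K\otimes U_B$ reads
\begin{equation}\label{rel}
\varpi(u)\,\Gamma_g\Gamma_h=\e(\omega(g,h))\,\Gamma_{gh}.
\end{equation}
In particular $u$ acts linearly on $V$. It fixes the symplectic complement of
$W$, so it preserves $W$. Since transvections generate $\mathrm{Sp}(W)$, $u$ is a
scalar times a finite product of operators $e^{itv^2}$ with $v\in W$. Lemma
\ref{reduction} then gives $\varpi(u)_0=\pi(u)$. Applying the homomorphism of
that lemma to (\ref{rel}), we obtain $U(g)U(h)=\e(\omega(g,h))U(gh)$.

For $g\in\PSL$ no flip is needed and the linear map is unitary. The induced map
of $\h_0$ is then unitary too, so $U(g)$ fixes the vacuum line.
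\end{proof}

\section{Realizing the discrete Godbillon-Vey class}

For a countable set $Y$, let $\B_Y$ be the union of the type I factors
$B(L^2(\R^F))$ over the finite sets $F\subset Y$. We call the points of $Y$
\emph{sites}. Permutations of $Y$ act on $\B_Y$, and the finitely supported ones
are canonically implemented by unitaries of $\B_Y$. The \emph{vacuum
representation} is the tensor product along the standard Gaussian vector. There
all permutations are canonically implemented, and they fix the vacuum vector.

\subsection{Two chains with projectively commuting shifts}

\begin{lemma}\label{chain}
For every real $\vartheta$ there is an irreducible representation of
$\B_{\{\pm\}\times\Z}$ on a space $\cH$, together with unitaries $S_\pm$, such
that:
\begin{enumerate}
\item $S_\pm$ implements the shift $n\mapsto n+1$ of the chain $\{\pm\}\times\Z$
and fixes the other chain;
\item $S_-S_+=\e(\vartheta)S_+S_-$;
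\item the sites with $n<0$ split off as a tensor factor in the vacuum
representation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Sx)_n=x_{n+1}$ on $\R^\Z$. Choose unit vectors $e_1,e_2,\dots$ in
$\ell^2(\Z)$, with disjoint finite supports in the positive integers, such that
$\|Se_j-e_j\|\le j^{-4}$. Normalized indicator functions of long intervals will
do. Let $s\in\R^\Z$ vanish on the negative integers and satisfy
$Ss-s=\sum_je_j/j$. This sum is in $\ell^2$. By the Cameron-Martin theorem, the
Gaussian product measure $\gamma$ with mean $s$ and variance $1$ is
quasi-invariant under $S$.

The space $\cH=L^2(\gamma\otimes\gamma)$, with coordinates $(x,y)$, carries an
irreducible product representation $\pi_0$ satisfying (3). The weighted
composition operators $C_+,C_-$ of the two shifts commute, and they implement
these shifts in $\pi_0$. Put $\xi_j(x)=j\langle e_j,x-s\rangle$. Then
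\[ \xi_j(Sx)=\xi_j(x)+1+\epsilon_j(x),\qquad
\epsilon_j(x)=j\langle S^{-1}e_j-e_j,x-s\rangle ,\]
with $\|\xi_j\|_2=j$ and $\|\epsilon_j\|_2\le j^{-3}$. Define
\[ F_n(x,y)=\sum_{j=1}^n\big(\xi_j(x)-\xi_{j+1}(x)\big)\,\xi_j(y).\]
Each site occurs in finitely many terms. Hence
$\Theta=\lim_n\Ad\e(\vartheta F_n)$ is an automorphism of
$\B_{\{\pm\}\times\Z}$, the limit being stationary on each element. It fixes the
negative sites. Our representation is $\pi_0\circ\Theta$.

The following limits hold in $L^2$, and the series converge absolutely almost
everywhere:
\begin{align*}
F_n(Sx,y)-F_n(x,y)&\to
f_+=\sum_j\big(\epsilon_j(x)-\epsilon_{j+1}(x)\big)\xi_j(y),\\
F_n(x,Sy)-F_n(x,y)+\xi_{n+1}(x)&\to
f_-=\xi_1(x)+\sum_j\big(\xi_j(x)-\xi_{j+1}(x)\big)\epsilon_j(y).
\end{align*}
The extra term $\xi_{n+1}(x)$ commutes with any given element of the algebra once
$n$ is large. Therefore $S_\pm=\e(-\vartheta f_\pm)C_\pm$ implements the
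corresponding shift in $\pi_0\circ\Theta$. With
$\Sigma=\sum_j(\epsilon_j(x)-\epsilon_{j+1}(x))\epsilon_j(y)$, we find
\[ f_-(Sx,y)-f_-(x,y)=1+\epsilon_1(x)+\Sigma,\qquad
f_+(x,Sy)-f_+(x,y)=\epsilon_1(x)+\Sigma .\]
The difference of these expressions is $1$, which proves (2).
\end{proof}

\subsection{The permutation action on $D$}

Let $Y=D\times\{\pm\}$ and $\B=\B_Y$. Denote by $s_g$ the permutation
$(p,\pm)\mapsto(gp,\pm)$, and also the automorphism of $\B$ which it induces.

\begin{proposition}\label{bernoulli}
For every $\vartheta$, the algebra $\B$ has an irreducible representation in which
the action $s$ is implemented with class $\vartheta\,\gv$.
\end{proposition}

\begin{proof}
We work in the dyadic model. Let $2^{\ell(p)}$ be the denominator of $p\in D$,
and set
\[ m_\pm(g,p)=\ell(p)-\ell(gp)-\log_2g'_\pm(p).\]
These are cocycles. They are finitely supported, because $g$ maps all but
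finitely many standard dyadic intervals affinely onto standard ones. Let $T$ act
on $\widetilde Y=D\times\{\pm\}\times\Z$ by
\[ g(p,\pm,n)=(gp,\pm,n+m_\pm(g,p)).\]

Take one copy of the representation of Lemma \ref{chain} for each $p\in D$. Their
tensor product along the constant function $1\in\cH$ is an irreducible
representation of $\B_{\widetilde Y}$. The action of $g$ is implemented by the
operator $\widetilde U(g)$ which sends the factor at $p$ to the factor at $gp$ by
$S_+^{m_+(g,p)}S_-^{m_-(g,p)}$. By Lemma \ref{chain}(2), its cocycle is
$\omega=\vartheta\,m_-\cup m_+$.

Now $m_-=m_++\nu$. The class $[m_+\cup m_+]$ is killed by $2$ in the torsion-free
group $H^2(T;\Z)$, so it is zero. Moreover $m_+$ differs from $-\lambda$ by a
coboundary. Hence $[\omega]=-\vartheta\,\gv$ by (\ref{gv}).

It remains to pass from $\widetilde Y$ to $Y$. The map
\[ (p,\pm,n)\mapsto\big(p\pm2^{-\ell(p)-n-1},\,\pm\big)\]
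identifies $Y$ with the subset of $\widetilde Y$ formed by the sites with
$n\ge0$ and the two sites $(0,\pm,-1)$. Indeed, for $n\ge 0$ the image is the
midpoint of a standard interval with endpoint $p$, and each nonzero dyadic point
is the midpoint of exactly one standard interval. Under this identification $g$
agrees with $s_g$ at all but finitely many points of $Y$. Choose a finitely
supported permutation $\varsigma_g$ of $\widetilde Y$ such that
$\varsigma_g\,g=s_g$ on $Y$.

By Lemma \ref{chain}(3), our representation splits as $\cH'\otimes\cH''$. Here
$\cH'$ is an irreducible representation of $\B$, and $\cH''$ is the vacuum
representation of the other sites. By irreducibility,
\[ \varsigma_g\widetilde U(g)=U'(g)\otimes P_g ,\]
where $U'(g)$ implements $s_g$ and $P_g$ is a canonical permutation operator. The
product $\varsigma_g\widetilde U(g)\,\varsigma_h\widetilde U(h)$ equals
$\e(\omega(g,h))\,\varsigma_{gh}\widetilde U(gh)$ up to a finitely supported
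permutation which fixes $Y$ pointwise. Evaluating on the vacuum of $\cH''$, we
see that $U'$ has cocycle $\omega$. Replacing $\vartheta$ by $-\vartheta$ ends
the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Propositions \ref{base} and \ref{bernoulli}, it suffices to show that $\A$
absorbs the permutation action.

\begin{lemma}\label{absorb}
Let $\pi$ be dilogarithmic. Let $\pi'$ be an irreducible representation of $\B$
in which $s$ is implemented with class $\omega'$. Then there is a dilogarithmic
representation of class $\omega_b(\pi)+\omega'$.
\end{lemma}

\begin{proof}
Consider the Farey intervals $I$ contained in $[0,\infty]$ or in $[-\infty,0]$.
Let $x_I$ be the generator attached to the edge joining the endpoints of $I$. The
mediant of $I$ cuts it into two intervals $I0$ and $I1$, and these mediants run
once through $D\setminus\{0,\infty\}$.

If $p$ is the mediant of $I$, let $W_p$ be the symplectic plane spanned by
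$x_{I010}$ and $x_{I011}$. Let $W_0$ and $W_\infty$ be spanned by $x_{I0},x_{I1}$
for the two largest intervals $I$. All these planes have the form
$\langle x_{J0},x_{J1}\rangle$, and none of the intervals $J$ which occur is a
half of another one. So the planes are mutually $\sigma$-orthogonal.

Each $x_e$ pairs nontrivially with finitely many of them. Thus
$V=V'\oplus\bigoplus_pW_p$, where $V'$ is the symplectic complement, of infinite
dimension. Using one fixed unitary $L^2(\R)\cong L^2(\R^2)$ for all $p$, we obtain
\[ \A=\A'\otimes\B,\qquad \A'=\A(V').\]
Here tensor products are unions of spatial tensor products of type I factors.

On all but finitely many of the factors $\A(W_p)$, the automorphism $\rho_g$
agrees with $s_g$. So $\rho_g\circ(1\otimes s_g)^{-1}$ fixes the sites outside a
finite set $F$, and it maps $\B_F$ into $\A'\otimes\B_F$. Two normal embeddings
of a type I factor into another one, both of infinite multiplicity, are unitarily
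conjugate. Hence
\[ \rho_g=\Ad(v_g)\circ(\gamma_g\otimes s_g)\]
for some unitary $v_g\in\A$ and some automorphism $\gamma_g$ of $\A'$. The element
\[ u_{g,h}=v_{gh}^{-1}\,v_g\,(\gamma_g\otimes s_g)(v_h)\]
commutes with $\B$, so it belongs to $\A'$.

Apply the unitary $L^2(\R)\cong L^2(\R^2)$ once more at every site. This gives an
isomorphism $\Psi:\A\to\A\otimes\B=\A'\otimes\B\otimes\B$. It is the identity on
$\A'$, and it carries $s_g$ to $s_g\otimes s_g$. We claim that the irreducible
representation $(\pi\otimes\pi')\circ\Psi$ has the required class.

Let $U,U'$ be the implementing operators in $\pi,\pi'$, with cocycles
$\omega,\omega'$. We omit $\pi\otimes\pi'$ from the notation. The unitary
$X_g=(v_g\otimes1)^{-1}(U(g)\otimes U'(g))$ implements
$\gamma_g\otimes s_g\otimes s_g$, and
\[ X_gX_h=\e\big(\omega(g,h)+\omega'(g,h)\big)\,u_{g,h}^{-1}X_{gh}.\]
Therefore $\Psi(v_g)X_g$ implements $\Psi\rho_g\Psi^{-1}$. Since
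$\Psi(u_{g,h})=u_{g,h}$, its cocycle is $\omega+\omega'$.
\end{proof}

\section{Complements and a question}

\subsection{Proof of Theorem \ref{constraints}}

(1) Let $\rho,\rho'$ be the actions for two parameters $b,b'$. By (\ref{split}),
$\rho_g=\Ad(v_g)\rho'_g$ with $v_g\in\A$. Hence $\pi$ is dilogarithmic for both
parameters or for neither. The center of $\A$ is trivial, so
$v_g\rho'_g(v_h)v_{gh}^{-1}$ is a scalar cocycle. It represents
$\omega_b(\pi)-\omega_{b'}(\pi)$, and it does not depend on $\pi$. We may
therefore compute its class in the representation of Proposition \ref{base},
where it is $-\frac{c-c'}{24}\chi$. The assertion follows from
\[ \e(-c/24)=\e(-13/24)\,\Phi_b(0)^{-12}.\]

(2) Let $t(x)=x+1$, and let $\Omega$ be a unit eigenvector of $U(t)$. Let $(g,h)$
be an adjacent pair, and let $\vartheta$ be the coefficient of $\gv$. By
irreducibility there is $a\in\A$ with
$\eta=\langle\Omega,\pi(a)U(g)\Omega\rangle\ne0$. Put
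\[ A_n=U(t)^n\,\pi(a)U(g)\,U(t)^{-n}.\]
This is a bounded sequence, with $\langle\Omega,A_n\Omega\rangle=\eta$.

The element $t^ngt^{-n}$ is supported in $[n,+\infty]$, and the edges involved in
$\rho_t^n(a)$ leave every finite set. So $A_n$ commutes with any given element of
$\pi(\A)$ for large $n$. Every weak limit point of $(A_n)$ is then a scalar,
necessarily $\eta$.

For large $n$ the automorphism $\rho_h$ fixes $\rho_t^n(a)$, and
$(t^ngt^{-n},h)$ is an adjacent pair. Lemma \ref{read} gives
$A_nU(h)=\e(\vartheta)U(h)A_n$. In the limit $\eta=\e(\vartheta)\eta$, so
$\vartheta=0$. \qed

\subsection{Proof of Corollary \ref{all}}

As $b$ runs over $(0,1]$, $c$ runs over $[25,\infty)$. Thus (1) follows from
Theorems \ref{main} and \ref{constraints}.

The action $\rho$ is faithful, because it is nontrivial and $T$ is simple. A
central extension of $T$ therefore acts faithfully through implementing operators
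as soon as its kernel does. The universal central extension always acts, and its
kernel $H_2(T)=\Z^2$ acts by the character $(m,k)\mapsto\e(-mc/24+k\vartheta)$.
This proves (2).

For (3), let the extension have class $m\chi+k\,\gv$. Choose an irrational number
$y$ and a parameter $b$ with $-c/24\equiv my$ modulo $1$, and put $\vartheta=ky$.
Then the extension acts, and its central generator acts by $\e(y)$, which has
infinite order. If $m\ne0$ and $c$ is irrational, one can take $y=-c/(24m)$. \qed

For $(m,k)=(12,0)$ this gives operators with $U(\alpha)^4=U(\beta)^3=1$ and
$(U(\beta)U(\alpha))^5=\e(-c/288)$. When $c$ is irrational they generate the
abelianized braided Ptolemy-Thompson group $T^*_{\rm ab}$ of \cite{FS}.

\subsection{A fixed value of the parameter}

By Lemma \ref{absorb} and Proposition \ref{bernoulli}, the classes obtained for a
fixed $b$ form a union of cosets of the circle $(\R/\Z)\,\gv$. By Theorem
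\ref{constraints}, this set is
\[ \Big\{\big(a-\tfrac c{24}\big)\chi+\vartheta\,\gv\ :\ a\in E,\
\vartheta\in\R/\Z\Big\}\]
for a subset $E\subset\R/\Z$ which does not depend on $b$. We have shown that
$0\in E$. We do not know whether $E$ has other elements.

{\small
\begin{thebibliography}{99}

\bibitem{BR} H.J.Briegel and R.Raussendorf, {\em Persistent entanglement in
arrays of interacting particles}, Phys. Rev. Lett. 86(2001), 910--913.

\bibitem{CDIT} S.Carpi, S.Del Vecchio, S.Iovieno and Y.Tanimoto, {\em Positive
energy representations of Sobolev diffeomorphism groups of the circle},
arXiv:1808.02384.

\bibitem{CF} L.Chekhov and V.Fock, {\em Quantum Teichm\"uller space},
arXiv:math/9908165.

\bibitem{CGW} X.Chen, Z.-C.Gu and X.-G.Wen, {\em Classification of gapped
symmetric phases in one-dimensional spin systems}, Phys. Rev. B 83(2011), 035107.

\bibitem{DIT} S.Del Vecchio, S.Iovieno and Y.Tanimoto, {\em Solitons and
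nonsmooth diffeomorphisms in conformal nets}, arXiv:1811.04501.

\bibitem{FH} C.J.Fewster and S.Hollands, {\em Quantum energy inequalities in
two-dimensional conformal field theory}, Rev. Math. Phys. 17(2005), 577--612.

\bibitem{FG} V.Fock and A.B.Goncharov, {\em The quantum dilogarithm and
representations of quantum cluster varieties}, Invent. Math. 175(2009), 223--286.

\bibitem{FK} L.Funar and R.Kashaev, {\em Centrally extended mapping class groups
from quantum Teichm\"uller theory}, Adv. Math. 252(2014), 260--291.

\bibitem{FS} L.Funar and V.Sergiescu, {\em Central extensions of the
Ptolemy-Thompson group and quantized Teichm\"uller theory}, J. Topol. 3(2010),
29--62.

\bibitem{GS} E.Ghys and V.Sergiescu, {\em Sur un groupe remarquable de
diff\'eomorphismes du cercle}, Comment. Math. Helv. 62(1987), 185--239.

\bibitem{GW} R.Goodman and N.Wallach, {\em Projective unitary positive-energy
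representations of ${\rm Diff}(S^1)$}, J. Funct. Anal. 63(1985), 299--321.

\bibitem{GrS} P.Greenberg and V.Sergiescu, {\em An acyclic extension of the braid
group}, Comment. Math. Helv. 66(1991), 109--138.

\bibitem{IKT} H.Inci, T.Kappeler and P.Topalov, {\em On the regularity of the
composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226(2013), no. 1062.

\bibitem{K1} R.Kashaev, {\em Quantization of Teichm\"uller spaces and the quantum
dilogarithm}, Lett. Math. Phys. 43(1998), 105--115.

\bibitem{K2} R.Kashaev, {\em On the spectrum of Dehn twists in quantum
Teichm\"uller theory}, arXiv:math/0008148.

\bibitem{Kim1} H.K.Kim, {\em The dilogarithmic central extension of the
Ptolemy-Thompson group via the Kashaev quantization}, arXiv:1211.4300.

\bibitem{Kim2} H.K.Kim, {\em Phase constants in the Fock-Goncharov quantum
cluster varieties}, arXiv:1602.00797.

\bibitem{Kim3} H.K.Kim, {\em Irreducible self-adjoint representations of quantum
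Teichm\"uller space and the phase constants}, arXiv:2001.06802.

\bibitem{Seg} G.Segal, {\em Unitary representations of some infinite dimensional
groups}, Comm. Math. Phys. 80(1981), 301--342.

\bibitem{Sh} D.Shale, {\em Linear symmetries of free boson fields}, Trans. Amer.
Math. Soc. 103(1962), 149--167.

\bibitem{Te} J.Teschner, {\em An analog of a modular functor from quantized
Teichm\"uller theory}, arXiv:math/0510174.

\bibitem{V} H.Verlinde, {\em Conformal field theory, two-dimensional quantum
gravity and quantization of Teichm\"uller space}, Nuclear Phys. B 337(1990),
652--680.

\bibitem{Xu} B.Xu, {\em Central extension of mapping class group via Chekhov-Fock
quantization}, arXiv:1410.5551.

\end{thebibliography}
}

\end{document}
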